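\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dirac}{{\not\!\!D}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Small Dirac eigenvalues under one-sided bounds]{Small Dirac eigenvalues and nilmanifolds under one-sided curvature bounds}
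\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put $r=1$ for $n=2,3$ and $r=2^{[n/2]-1}+1$ for $n\ge4$. Ammann and Sprouse showed that, under bounds on $|\sec|$ and the diameter, a spin $n$-manifold whose spinorial connection Laplacian has $r$ small eigenvalues is a nilmanifold with trivial spin structure. We prove this without the upper curvature bound. We also settle the case of a lower Ricci bound. The theorem then holds for $n\le3$, and in higher dimensions it holds exactly for the aspherical manifolds. For every $n\geq4$ there are almost Ricci-flat counterexamples of infinitely many homotopy types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed spin manifold with sufficiently many parallel spinors is a flat torus. Ammann and Sprouse \cite{AS} found the corresponding pinching theorem. Let $\lambda_j(\nabla^*\nabla)$ and $\lambda_j(\dirac^2)$ be the eigenvalues, repeated according to multiplicity, of the connection Laplacian on spinors and of the squared Dirac operator. Set $r=1$ for $n=2,3$ and $r=2^{[n/2]-1}+1$ for $n\ge4$. Their theorem says that if $|\sec|<K$, $\diam<D$ and $\lambda_r(\nabla^*\nabla)$ is small, then the manifold is a nilmanifold and its spin structure is \emph{trivial}, meaning that left-invariant frames lift to it. The smoothing step in their proof was the subject of an erratum; see Roos \cite{Ro} for a proof which avoids it.

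Our main result is that a lower curvature bound is enough. Manifolds are connected and $n\ge2$.

\begin{theorem}\label{t.sec}
There is $\ep=\ep(n,K,D)>0$ with the following property. If a closed Riemannian spin manifold $(M^n,g,\chi)$ satisfies
$$\sec\ge-K,\qquad \diam\le D,\qquad \lambda_r(\nabla^*\nabla)<\ep,$$
then $M$ is diffeomorphic to a nilmanifold and $\chi$ is trivial.
\end{theorem}

Since $\dirac^2=\nabla^*\nabla+\scal/4$, we obtain the following.

\begin{corollary}\label{c.dirac}
The same conclusion holds if $\sec\ge-K$, $\diam\le D$, $\scal>-\ep/2$ and $\lambda_r(\dirac^2)<\ep/2$.
\end{corollary}

It is natural to ask whether even a lower bound on the Ricci curvature suffices. The next two theorems answer this in every dimension.

\begin{theorem}\label{t.ric}
There is $\ep>0$ with the following property. Let $(M^n,g,\chi)$ be a closed Riemannian spin manifold with $\Ric\ge-K$, $\diam\le D$ and $\lambda_r(\nabla^*\nabla)<\ep$. Assume one of the following:
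\begin{enumerate}
\item[(a)] $n\le3$;
\item[(b)] $M$ is aspherical;
\item[(c)] some unit ball in the universal cover has volume at least $v_0>0$.
\end{enumerate}
Then $M$ is diffeomorphic to a nilmanifold and $\chi$ is trivial. The number $\ep$ depends only on $n,K,D$ and, in case {\rm(c)}, on $v_0$.
\end{theorem}

Condition (b) is of course necessary for the conclusion. It is not automatic:

\begin{theorem}\label{t.ex}
For each $n\ge4$ there are infinitely many pairwise homotopy inequivalent closed spin $n$-manifolds, none of them aspherical, each of which carries metrics $g_t$ with $\diam\le1$ such that, as $t\to0$,
$$\sup|\Ric|\to0,\qquad \lambda_{2^{[n/2]}}(\nabla^*\nabla)\to0,\qquad \lambda_{2^{[n/2]}}(\dirac^2)\to0 .$$
\end{theorem}

We give two examples. The first shows that $r$ is optimal, and the second proves Theorem~\ref{t.ex}.

\begin{example}[\cite{AS}]
A Ricci-flat product $K3\times T^{n-4}$ has $r-1$ independent parallel spinors.
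\end{example}

\begin{example}
We use the Gibbons--Hawking ansatz \cite{GH}. Fix $m\ge1$ and $2m$ points in a small flat torus $T^3$, and let $\varrho$ be the distance to this finite set. Over its complement there is a principal $\R/2\pi\Z$-bundle $P$ of degree $+1$ around $m$ of the points and $-1$ around the others. Choose a connection $\eta$ and a smooth function $U\ge0$ such that $U=1/(2\varrho)$ and $d\eta=\pm*dU$ on small punctured balls around the points. Put
$$V=1+tU,\qquad g_t=V\,g_{T^3}+t^2V^{-1}\eta^2 .$$
Over each ball this is a Taub--NUT metric. It is Ricci-flat there and extends smoothly over one added point. We obtain a closed Riemannian $4$-manifold $(M,g_t)$, whose diameter tends to that of $T^3$. Away from the balls write locally $\eta=d\varphi+A$ and $y=t\varphi$. Then $g_t=V\,dx^2+V^{-1}(dy+tA)^2$ differs from a flat metric by $O(t)$ in $C^2$. Hence $|\Ric|\le Ct$ on all of $M$.

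The orthonormal coframe $(V^{1/2}dx^1,V^{1/2}dx^2,V^{1/2}dx^3,tV^{-1/2}\eta)$ defines a spin structure on $P$. It extends to $M$, because the added points have simply connected links. On $\{\varrho\ge\delta\}$ the coframe has covariant derivative at most $C(\delta)t$. Multiply the four spinors that are constant in this frame by a cutoff which rises from $0$ to $1$ on $\{\delta\le\varrho\le2\delta\}$. As the volume form is $tV\,dx\wedge\eta$, the Rayleigh quotient on their span is at most $C\delta+C(\delta)t^2$. Thus $\lambda_4(\nabla^*\nabla)\to0$. The same construction on the product with a small flat $T^{n-4}$ gives $2^{[n/2]}$ small eigenvalues. Since $\scal\to0$ uniformly, this also holds for $\dirac^2$.

The fibre of $P$ is null-homotopic, so $\pi_1(M\times T^{n-4})=\Z^{n-1}$, and this closed $n$-manifold is not aspherical. The circle action on $M$ has $2m$ fixed points, so $M$ has Euler characteristic $2m$ and $b_2(M)=2m+4$. This distinguishes the homotopy types and proves Theorem~\ref{t.ex}.
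\end{example}

This example is in the spirit of Anderson's almost Ricci-flat manifolds \cite{An} and of Foscolo's collapsing K3 metrics \cite{Fo}. It shows that, under a Ricci bound, eigenspinors with small eigenvalues need not be pointwise almost orthonormal. Pointwise control is the basis of \cite{AS,Ro}. It is also the basis of the analogous theorem for one-forms by Aubry, Colbois, Ghanaat and Ruh \cite{ACGR}, who assume an integral bound on the full curvature tensor. We use $L^2$ information only.

On the geometric side, Huang, Kong, Rong and Xu \cite{HKRX} proved that a lower Ricci bound, a noncollapsed universal cover and \emph{small} diameter force an infranilmanifold. Wang \cite{Wa} recently constructed fibrations over nilmanifolds under a lower sectional bound and almost nonnegative Ricci curvature. Neither result covers ours, where the diameter is merely bounded and the Ricci curvature is not assumed almost nonnegative.

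We borrow several ideas. The convergence of flows to isometries is from Kapovitch and Wilking \cite{KW}, and successive blow-ups are from \cite{FY,KPT}. The pigeonhole argument in Section~\ref{s.three} is as in \cite{NZ}. Lemma~\ref{l.trans} is a form of the transformation theorem of \cite{ChN,CJN}. Our $\ep$ is not explicit, and we do not treat manifolds with fewer than $r$ small eigenvalues.

Section~\ref{s.frames} turns eigenspinors into a frame which is almost parallel in $L^2$. Section~\ref{s.flat} shows that such frames have flat limit spaces. Sections~\ref{s.asph} and~\ref{s.three} establish asphericity, Section~\ref{s.smooth} produces a uniformly almost parallel frame, and Section~\ref{s.proof} completes the proofs. Quoted results are collected in the appendices.

\emph{Constants $C$ are independent of the index $i$, and $o(1)$ refers to $i\to\infty$. We write $\tau(\alpha)$ for a function of $\alpha$ and $n$ which tends to $0$ with $\alpha$. We pass to subsequences freely and often omit $i$.}

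\section{Weak frames}\label{s.frames}

In Sections~\ref{s.frames}--\ref{s.smooth}, $(M_i,g_i,\chi_i)$ is a sequence of closed spin $n$-manifolds with
\begin{equation}\label{e.seq}
\Ric\ge-K,\qquad\diam=1,\qquad\lambda_r(\nabla^*\nabla)\to0 .
\end{equation}

\begin{definition}
A \emph{weak frame} consists of smooth vector fields $E=(E_1,\dots,E_n)$ and a smooth function $\zeta$ with values in $[0,1]$ such that $\langle E_a,E_b\rangle=\zeta^2\delta_{ab}$. Its \emph{defect} is
$$q=|\nabla E|^2+1-\zeta .$$
We put $E_v=\sum v^aE_a$ for $v\in\R^n$, and write $E^\flat$ for the $\R^n$-valued one-form $(\langle E_a,\cdot\rangle)_a$.
\end{definition}

\begin{proposition}\label{p.frame}
Along a subsequence, the $M_i$ carry weak frames with $\fint_{M_i}q\to0$. Over $\{\zeta>0\}$ the frame $E/\zeta$ lifts to a section $s$ of the spin structure.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the spinor module. No element $\neq1$ of $\Spin(n)$ fixes $r$ independent spinors. This is clear for $n=2,3$ and is \cite[Proposition~6.1]{AS} for $n\geq4$.

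Take the first $r$ eigenspinors, normalized by $\fint\langle\psi_a,\psi_b\rangle=\delta_{ab}$. They form an equivariant map $\Psi$ from the spin frame bundle to $\Sigma^r$. The induced map $\bar\Psi:M_i\to\Sigma^r/\Spin(n)$ satisfies $d(\bar\Psi(x),\bar\Psi(y))\le\int_\gamma|\nabla\Psi|$ for every path $\gamma$ from $x$ to $y$. By (A1),
$$\fint\fint d(\bar\Psi(x),\bar\Psi(y))^2\le C\fint|\nabla\Psi|^2\to0 .$$
So there are $w_i\in\Sigma^r$ with $\fint\dist(\Psi,\Spin(n)w_i)^2\to0$. Gram matrices are constant on orbits, so the $w_i$ subconverge to an orthonormal $r$-tuple $w$. Its orbit $O$ is free, and $\fint\dist(\Psi,O)^2\to0$.

Let the nearest point projection $\Pi$ onto $O$ be smooth on the closed $2\delta$-neighbourhood of $O$. It is equivariant. Hence, where $\dist(\Psi,O)<2\delta$, there is a unique spin frame $s$ with $\Pi\Psi(s)=w$, and $|\nabla s|\le C|\nabla\Psi|$. Let $\zeta$ be a cutoff function of $\dist(\Psi,O)$, equal to $1$ below $\delta/2$ and to $0$ above $\delta$. Let $E$ be $\zeta$ times the frame underlying $s$. Then $q\le C|\nabla\Psi|^2+C\dist(\Psi,O)^2$.
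\end{proof}

\begin{definition}
A sequence $(N_i,p_i)$ of complete pointed $n$-manifolds with $\Ric\ge-K$ and with weak frames is \emph{almost parallel} if $\fint_{B_R(p_i)}q\to0$ for each $R$. It is \emph{almost parallel at all scales} if $\sup_R\fint_{B_R(p_i)}q\to0$.
\end{definition}

The second property survives the rescaling $(g,E)\mapsto(\rho_i^{-2}g,\rho_iE)$ with $\rho_i\le1$, since this does not increase $q$.

\begin{lemma}\label{l.points}
The universal covers $\widetilde M_i$ are almost parallel for any choice of base points. There are $p_i\in M_i$ such that $(M_i,p_i)$ is almost parallel at all scales.
\end{lemma}

\begin{proof}
The translates of a Dirichlet domain which meet $B_R\subset\widetilde M_i$ lie in $B_{R+2}$. Thus $\int_{B_R}q\le\vol(B_{R+2})\fint_{M_i}q$, and Bishop--Gromov gives the first claim. The second follows from the weak $(1,1)$ inequality for the maximal function of $q$.
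\end{proof}

\section{Limit spaces of almost parallel sequences}\label{s.flat}

We realize a pointed Gromov--Hausdorff convergence $(N_i,p_i)\to(X,p)$ inside a proper metric space $Z$. We may assume that the measures $m_i=\vol/\vol B_1(p_i)$ converge to a measure $m$ with support $X$. We write $w_i\rightharpoonup w$ if $w_im_i\to wm$ weakly.

\begin{proposition}\label{p.flat}
The limit $X$ of an almost parallel sequence is isometric to $\R^n/\Lambda$ for a closed subgroup $\Lambda$. Thus $X=\R^a\times T^b$ with a flat torus $T^b$ and $a+b\le n$, and $m$ is a Haar measure. Along a subsequence, the identification can be chosen so that $E_vf_i\rightharpoonup\partial_vf$ whenever uniformly Lipschitz functions $f_i$ converge uniformly, on some ball, to a smooth function $f$.
\end{proposition}

\begin{proof}
\emph{Step 1. The flows converge to isometries.}
Let $\phi_t$ be the flow of $E_v$. It moves points by at most $|t||v|$. For smooth compactly supported $f$ we have $\frac d{dt}\int f\circ\phi_t\,dm_i=-\int(f\circ\phi_t)\Div E_v\,dm_i$. Hence, for bounded Borel functions $f$ supported in $B_R(p_i)$ and bounded $t$,
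\begin{equation}\label{e.tv}
\Big|\int f\circ\phi_t\,dm_i-\int f\,dm_i\Big|\le o(1)\,\|f\|_\infty .
\end{equation}
Put $F(x,y)=\min\{2,\inf_\gamma\int_\gamma|\nabla E|\}$, where $\gamma$ runs over the minimal geodesics from $x$ to $y$. By (A1), $F\to0$ in $L^1(m_i\otimes m_i)$ on bounded sets. The first variation formula gives, for almost every $t$,
$$\Big|\frac d{dt}d(\phi_tx,\phi_ty)\Big|\le|v|\,F(\phi_tx,\phi_ty).$$
Applying \eqref{e.tv} in both variables, we see that $d(\phi_tx,\phi_ty)-d(x,y)\to0$ in $L^1$ on bounded sets.

Consider a weak limit of the measures $(\mathrm{id},\phi_t)_*m_i$. Both of its marginals equal $m$, and any two points $(x,x')$, $(y,y')$ of its support satisfy $d(x,y)=d(x',y')$. The support is therefore the graph of a measure preserving isometry $g_v(t)$, and $\phi_t\to g_v(t)$ in measure. A diagonal subsequence works for all rational $t$, and then for all $t$. By \eqref{e.tv} the group law passes to the limit. The measure preserving isometries form a Lie group $G$ by (A2), so $g_v(t)=\exp(tV_v)$ for some $V_v$ in its Lie algebra. Fix a subsequence which works for the standard basis of $\R^n$, with generators $V_1,\dots,V_n$.

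\emph{Step 2. The limit flows commute.}
Let $\mathcal D$ be the space of functions on $X$ all of whose derivatives along $G$ exist and lie in $C_c(X)$. Convolution on $G$ shows that $\mathcal D$ is dense in $C_c(X)$. Suppose that $w_i$ is locally uniformly bounded, that $E_vw_i$ is locally bounded in $L^2$, and that $w_i\rightharpoonup w$ and $E_vw_i\rightharpoonup z$. For $H\in C_c(Z)$, integration by parts gives
$$\int w_i(H\circ\phi_t-H)\,dm_i=-\int_0^t\!\!\int(E_vw_i+w_i\Div E_v)\,H\circ\phi_s\,dm_i\,ds .$$
The bounded functions $H\circ\phi_s$ converge in measure. So we may pass to the limit and differentiate at $t=0$, which yields
\begin{equation}\label{e.closed}
\int w\,V_vh\,dm=-\int z\,h\,dm\qquad(h\in\mathcal D).
\end{equation}
Taking for $w_i$ the restrictions of a Lipschitz function on $Z$, we find $V_v=\sum v^aV_a$. In particular our subsequence works for every $v$.

Now let $f$ be bounded and Lipschitz on $Z$, and let $f_i$ be the heat evolution of $f|_{N_i}$ at a time $\sigma>0$. By (A3), $f_i$ subconverges to a function $f^\sigma$ with $|f^\sigma-f|\le C\sqrt\sigma$. Moreover $E_af_i$ is bounded and $E_bE_af_i$ is locally bounded in $L^2$. Since $[E_a,E_b]f_i\to0$ locally in $L^2$, two applications of \eqref{e.closed} give $\int f^\sigma[V_a,V_b]h\,dm=0$. As $f$, $\sigma$ and $h$ are arbitrary, $[V_a,V_b]=0$. Thus $v\mapsto g_v(1)$ is an isometric action of $\R^n$ on $X$, and $d(x,g_v(1)x)\le|v|$.

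\emph{Step 3. The action is transitive.}
Let $x\ne y$ in $X$. Fix a large $R$ and put $\bar F=\int_{B_R(p_i)}F(\cdot,z)\,dm_i(z)$. By (A1) there are $x_i\to x$, $y_i\to y$ and minimal geodesics $c_i:[0,1]\to N_i$ joining them with
$$\int_0^1(q+\bar F)(c_i(t))\,dt\to0 .$$
Along $c_i$, therefore, $\zeta\to1$ uniformly and $E^\flat(\dot c_i)$ has variation $o(1)$. Along a subsequence we get $|\dot c_i-E_v|\to0$ uniformly, for some $v$ with $|v|=d(x,y)$. By the first variation formula,
$$\Big|\frac d{dt}d(c_i(t),\phi_tz)\Big|\le|v|\,F(c_i(t),\phi_tz)+o(1).$$
Integrate over $t\in[0,1]$ and $z\in B_1(x_i)$ and use \eqref{e.tv}. In the limit, $d(y,g_v(1)z)=d(x,z)$ for all $z\in B_1(x)$. In particular $y=g_v(1)x$.

Hence $d(x,y)=\min\{|v|:g_v(1)x=y\}$, so $X$ is the metric quotient of $\R^n$ by the stabilizer. The last assertion follows from \eqref{e.closed}.
\end{proof}

\section{Asphericity under a lower sectional curvature bound}\label{s.asph}

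We call a space aspherical if its homotopy groups $\pi_j$, $j\ge2$, vanish at all base points. If a homotopy equivalence $A\to A'$ factors through an aspherical space, then $A$ and $A'$ are aspherical.

\begin{proposition}\label{p.asph}
Let $(N_i,p_i)$ be almost parallel at all scales, with $\sec\ge-K$, and let it converge to $(X,p)$ with $k=\dim X\ge1$.
\begin{enumerate}
\item[(i)] If $0<\rho<\min\{1,\inj X\}$, then $B_\rho(p_i)$ is aspherical for large $i$.
\item[(ii)] For each $R$ there is $R'$ such that, for large $i$, some aspherical open set $U_i$ satisfies $B_R(p_i)\subset U_i\subset B_{R'}(p_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (i) implies (ii). Write $X=\R^a\times T^b$. By (A4) there are fibre bundles $f_i:U_i\to B^a_{R+1}\times T^b$ close to the Gromov--Hausdorff approximations. For small $\rho$ and large $i$,
$$f_i^{-1}(B_{\rho/3}(p))\subset B_{\rho/2}(p_i)\subset f_i^{-1}(B_\rho(p)).$$
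The composite inclusion is a homotopy equivalence between spaces homotopy equivalent to the fibre. By (i) the fibre is aspherical. The base is aspherical too, and hence so is $U_i$.

We prove (i) by descending induction on $k\le n$. Suppose that it fails along a subsequence. Then $d(p_i,\cdot)$ has a critical value in $(0,\rho]$, since otherwise $B_\rho(p_i)$ would be contractible. Let $\rho_i$ be the largest one.

We claim that $\rho_i\to0$. Indeed, let $x_i\to x$ with $0<d(p,x)<\inj X$. Prolong the segment $px$ minimally to a point $y$, and let $y_i\to y$. By Toponogov's theorem, all minimal geodesics from $x_i$ to $p_i$ make an angle $\pi-o(1)$ with a minimal geodesic to $y_i$. So $x_i$ is not critical for large $i$.

The rescaled manifolds $(\rho_i^{-1}N_i,p_i)$ are almost parallel at all scales. By Proposition~\ref{p.flat} they subconverge to some $X'=\R^{a'}\times T^{b'}$. They have critical points at distance $1$ from $p_i$, so the preceding argument shows that $X'$ is not Euclidean. Thus $b'\ge1$.

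Next take an orthonormal basis $e_1,\dots,e_k$ of $T_pX$, and minimal geodesics from $p_i$ to points converging to $p\pm\rho e_j/2$. By the monotonicity of comparison angles, they converge after rescaling to $k$ orthogonal lines in $X'$. Thus $a'\ge k$ and $\dim X'>k$. For $k=n$ this is already a contradiction.

For $k<n$, the induction hypothesis gives (ii) for the rescaled sequence. So there are aspherical sets $U_i$ with
$$B_{2\rho_i}(p_i)\subset U_i\subset B_{R'\rho_i}(p_i)\subset B_\rho(p_i).$$
There are no critical values in $(\rho_i,\rho]$, so the composite inclusion is a homotopy equivalence. Hence $B_\rho(p_i)$ is aspherical, a contradiction.
\end{proof}

\begin{corollary}\label{c.asph}
If the manifolds in \eqref{e.seq} have a uniform lower sectional curvature bound, then they are aspherical along a subsequence.
\end{corollary}

\begin{proof}
Use the base points of Lemma~\ref{l.points} and apply (ii) with $R=2$.
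\end{proof}

\section{Asphericity in dimension three}\label{s.three}

\begin{proposition}\label{p.three}
If $n=3$, then the manifolds in \eqref{e.seq} are aspherical along a subsequence.
\end{proposition}

\begin{proof}
Suppose that none of them is. By Proposition~\ref{p.flat}, $M_i\to T^k$ with $k\ge1$. The approximations can be chosen to be continuous maps $h_i:M_i\to T^k$, and these are surjective on $\pi_1$. By the prime decomposition and the Poincar\'e conjecture, either $M_i=S^2\times S^1$, or $\pi_1M_i$ is a nontrivial free product other than $\Z_2*\Z_2$.

\emph{Step 1. Free products do not occur.}
Every pointed limit of the $\widetilde M_i$ is a quotient of $\R^3$. So there is a universal $C$ such that, for each $R\ge1$ and large $i$, any ball of radius $R+2$ in $\widetilde M_i$ is covered by $CR^3$ balls of radius $2$. By iteration, the volume entropy is at most $R^{-1}\log(CR^3)$. Hence it tends to $0$. The group $\pi_1M_i$ is generated by the elements which move a base point by at most $3$, and its exponential growth rate for these generators thus tends to $1$. But a nontrivial free product other than $\Z_2*\Z_2$ has growth rate at least $2^{1/4}$ for every finite generating set \cite{BH}.

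\emph{Step 2. A cohomology class on one half of $S^2\times\R$.}
Now $M_i=S^2\times S^1$. Then $k=1$ and $h_i$ is an isomorphism on $\pi_1$. So $\widetilde M_i=S^2\times\R$ converges to $\R$ for any base points, by means of the lifts $\tilde h_i$. Let $p$ be a lift of the point from Lemma~\ref{l.points}, with $\tilde h_i(p)=0$.

Call a ball $B_s(x)$ \emph{$\delta$-thin} if its pointed Gromov--Hausdorff distance to $(-s,s)$ is at most $\delta s$. Fix a small $\delta>0$; the constants below do not depend on it. Let $\rho=\rho_i$ be the infimum of the numbers such that $B_s(p)$ is $\delta$-thin for all $s\in[\rho,10]$. Then $0<\rho_i\to0$.

By Proposition~\ref{p.flat}, a limit of $(\rho_i^{-1}\widetilde M_i,p)$ has the form $\R^a\times T^b$. Its balls of radius at least $1$ are $\delta$-thin, but its unit ball is not an interval. Hence $a=1$, $b\ge1$ and $\diam T^b\le C\delta$. Pulling back from $T^b$, we find a class in $H^1(B_{10\rho}(p);\Z)$ which is nonzero on a loop $c\subset B_{C\delta\rho}(p)$.

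Each sphere around $p$ of radius $s\ge\rho$ falls into two well separated parts, which vary continuously with $s$. For $s\le5$ this follows from thinness, and for $s\ge5$ the parts are given by the sign of $\tilde h_i$. So the complement of $B_\rho(p)$ is a disjoint union of two closed sets $Y_\pm$, each containing one end. The open sets $W_\pm=Y_\pm\cup B_{10\rho}(p)$ cover $\widetilde M_i$ and intersect in $B_{10\rho}(p)$. The restriction $H^2(\widetilde M_i)\to H^2(W_+)$ is injective, since $W_+$ contains a slice $S^2\times\{t\}$. By Mayer--Vietoris, after possibly exchanging the signs, there is $\beta\in H^1(W_+;\Z)$ with $\beta(c)\ne0$.

\emph{Step 3. The class propagates to infinity.}
Put $s(x)=\frac1{100}\min\{1,\rho+d(p,x)\}$. For $x\in Y_+\cup B_\rho(p)$, the ball $B_{20s(x)}(x)$ lies in $W_+$ and is $C\delta$-thin. We claim that if $\beta$ is nonzero on $B_{s(x)}(x)$, then it is nonzero on $B_{s(y)}(y)$ for every $y\in B_{s(x)}(x)$.

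Write $s=s(x)$. Subdivide a loop in $B_s(x)$ and join the division points to a fixed broken geodesic which follows the approximating interval. This expresses the loop, in homology, as a sum of loops of length at most $C\delta s$ based in $B_{2s}(x)$. On one of them, based at $x'$ say, $\beta$ is nonzero.

In the $\Z$-cover of $B_{20s}(x)$ defined by $\beta$, this loop gives a deck transformation $\gamma$ of infinite order which moves a lift $\hat x'$ by at most $C\delta s$. Choose a lift $\hat y\in B_{3s}(\hat x')$ of $y$. The points $\gamma^j\hat y$ with $0\le j\le1/(C\delta)$ all lie in $B_{4s}(\hat x')$. If $\delta$ is small in terms of $K$, Bishop--Gromov shows that two of them have distance less than $s/2$. So $\beta$ is nonzero on a loop at $y$ of length less than $s/2<s(y)$. This proves the claim.

For small $\delta$ we have $c\subset B_{s(p)}(p)$. Apply the claim repeatedly along a ray from $p$ into the end contained in $Y_+$. It follows that $\beta$ is nonzero on $S^2\times[t,\infty)$ for all large $t$. This is absurd.
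\end{proof}

\section{Smoothing weak frames}\label{s.smooth}

\begin{proposition}\label{p.smooth}
Assume \eqref{e.seq}, and let $\vol B_1(\tilde p_i)\ge v_0>0$ for some $\tilde p_i\in\widetilde M_i$. Along a subsequence, there are smooth global coframes $\theta_i:TM_i\to\R^n$ such that
\begin{enumerate}
\item[(i)] the metrics $g_i'=\sum_a\theta_i^a\otimes\theta_i^a$ have bounded diameter;
\item[(ii)] $\|d\theta_i\|_{C^l(g_i')}\to0$ for every $l$;
\item[(iii)] the frame dual to $\theta_i$ lifts to $\chi_i$.
\end{enumerate}
\end{proposition}

In (iii) we regard $\chi_i$ as a topological spin structure, independent of the metric. The proof occupies this section. Balls and norms refer to $g_i$ unless another metric is indicated.

\subsection*{Harmonic charts}
By Proposition~\ref{p.flat} and (A2), $(\widetilde M_i,\tilde p_i)\to X=\R^n/\Lambda$ with $\Lambda$ discrete. Fix $\rho$ with $0<100\rho<\min\{1,\inj X\}$. Cover $\bar B_2(p)\subset X$ by finitely many $\rho$-balls. By (A3), the Euclidean coordinates on the concentric $20\rho$-balls are uniform limits of harmonic maps $u$ from balls in $\widetilde M_i$ to $\R^n$.

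On slightly smaller balls, the functions $E_au^b$ are bounded in $W^{1,2}$, and $E_au^b\rightharpoonup\delta_a^b$ by Proposition~\ref{p.flat}. The Poincar\'e inequality on small balls upgrades this to $L^1$ convergence. As $\zeta\to1$ in measure, $du-E^\flat\to0$ in $L^1$.

Assign to each point $z$ of a Borel fundamental domain in $\bar B_1(\tilde p_i)$ one of these charts, centred within $2\rho$ of $z$, in a measurable way. Call it $u_z$, and put $u_{\gamma z}=u_z\circ\gamma^{-1}$ for deck transformations $\gamma$. Uniformly in $z\in\widetilde M_i$, the harmonic map $u_z$ is an $o(1)$-approximation from $B_{10\rho}(z)$ to a Euclidean ball, and on this ball
\begin{equation}\label{e.chart}
|du_z|\le C,\qquad\fint|\nabla^2u_z|^2\le C,\qquad\fint|du_z-E^\flat|\to0 .
\end{equation}
The mean value inequality for gradients of harmonic functions now gives
\begin{equation}\label{e.overlap}
\sup_{B_{7\rho}(z)}|du_z-du_{z'}|=o(1)\qquad\text{if }d(z,z')\le2\rho .
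\end{equation}

Call a function $w$ on $B_{5\rho}(x)$ \emph{admissible at $x$} if $w=v\cdot\int u_z\,d\mu(z)$ for a unit vector $v$ and a probability measure $\mu$ on $B_\rho(x)$. Such a $w$ is harmonic, and by \eqref{e.overlap} it equals $v\cdot u_x+\mathrm{const}+o(1)$.

\begin{lemma}\label{l.trans}
Let $w_i$ be admissible at $x_i$, and let $0<\sigma_i\le\rho$. Then $dw_i(x_i)\ne0$ for large $i$. Moreover, there are $c_i>0$ such that $(w_i-w_i(x_i))/(c_i\sigma_i)$ subconverges uniformly, on the rescaled balls $\sigma_i^{-1}B_{2\sigma_i}(x_i)$, to a linear function of norm $1$. If $\inf\sigma_i>0$, one may take $c_i=1$.
\end{lemma}

\begin{proof}
Let $\omega(\sigma)=\sup_{B_\sigma(x_i)}|w_i-w_i(x_i)|$. We claim that for large $i$,
$$\omega(2\sigma)\le3\,\omega(\sigma)\qquad\text{for all }\sigma=2^{-j}\rho,\ j\ge0 .$$
Otherwise let $\sigma_i'$ be the largest such radius at which this fails. For fixed $\sigma$ the ratio $\omega(2\sigma)/\omega(\sigma)$ tends to $2$, so $\sigma_i'\to0$. By (A2), $\widetilde M_i$ rescaled by $1/\sigma_i'$ converges to $\R^n$. By (A3) and the maximality of $\sigma_i'$, the functions $(w_i-w_i(x_i))/\omega(2\sigma_i')$ subconverge to a harmonic function on $\R^n$ of growth $O(|y|^{\log_23})$. This function is linear. However, its supremum is $1$ on $B_2$ and at most $1/3$ on $B_1$, a contradiction.

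The claim implies $\omega(\sigma)\ge c\,\sigma^{\log_23}$, so $dw_i(x_i)\ne0$. If $\sigma_i\to0$, the same compactness argument gives the second assertion with $c_i=\omega(\sigma_i)/\sigma_i$. If $\inf\sigma_i>0$, the assertion is immediate.
\end{proof}

\subsection*{A family of coframes}
Let $g(t)$, $t\in[0,T]$, be the Ricci flow given by (B1) for a small $\alpha=\alpha(n)$, to be fixed in a moment. We may assume $2\sqrt T<\rho$. Choose a smooth $\varphi\ge0$ which equals $1$ near $0$ and vanishes on a neighbourhood of $[1,\infty)$. For $t>0$ let $\nu^t_x$ be the probability measure on $\widetilde M_i$ proportional to $\varphi(d_t(x,\cdot)^2/t)\vol_{g(t)}$. Put
$$S_tf(x)=\int f\,d\nu_x^t,\qquad S_0f=f .$$
These operators are linear, preserve constants and commute with deck transformations. For fixed $i$ and smooth $f$, the form $dS_tf$ depends continuously on $t\in[0,T]$.

Let $w$ be admissible at $x$, and normalize it as in Lemma~\ref{l.trans} with $\sigma=\sqrt t$. By (B1), the $g(t)$-normal coordinates at $x$, divided by $\sqrt t$, form a $\tau(\alpha)$-approximation for the distance $d_0/\sqrt t$. So on the unit ball of these coordinates, the normalized function is within $\tau(\alpha)+o(1)$ of a linear function $\ell$ of norm $1$. The volume density is within $\tau(\alpha)$ of $1$.

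We differentiate under the integral sign, using that the gradient of $d_t(\cdot,y)^2$ at $x$ is $-2\exp_x^{-1}y$. In Euclidean space the averaging reproduces $\ell$. Hence the differential at $x$ of the normalized $S_tw$ is within $\tau(\alpha)+o(1)$ of $\ell$. Fix $\alpha$ so that $\tau(\alpha)<1/4$. As the lemma applies to arbitrary sequences, we obtain for large $i$, all $x$ and all $w$ admissible at $x$,
\begin{equation}\label{e.nondeg}
dS_tw(x)\ne0\quad(0\le t\le T),\qquad \tfrac12\le|dS_Tw(x)|_{g(T)}\le2 .
\end{equation}

Let $\mu=(\mu_x)$ be a family of probability measures on the balls $B_\rho(x)$ which is equivariant under deck transformations and continuous in total variation. Define
$$\theta^{\mu,t}(x)=\int(dS_tu_z)(x)\,d\mu_x(z).$$
For a unit vector $v$, we have $v\cdot\theta^{\mu,t}(x)=dS_tw(x)$ with $w$ admissible at $x$. By \eqref{e.nondeg}, $\theta^{\mu,t}$ is a continuous coframe, and it descends to $M_i$. The families $\mu$ form a convex set, so all these coframes are homotopic. We use two of them:
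$$\theta=\theta^{\nu^T,T},\qquad\theta^0=\theta^{\mu^0,0},$$
where $\mu^0_x$ is proportional to $\varphi(d_0(x,\cdot)^2/\rho^2)\vol_g$.

\subsection*{Proof of (i) and (ii)}
By \eqref{e.nondeg}, $\frac14g(T)\le g'\le4g(T)$. Subdividing geodesics and using (B1), we bound the diameter of $g(T)$. This proves (i).

By (B1), $g(T)$ has uniformly bounded geometry on $\widetilde M_i$. So all $x$-derivatives of $\nu_x^T$ have bounded total variation, and $\theta$ is bounded in each $C^l(g(T))$. Near a point $x_0$,
$$\theta-dS_Tu_{x_0}=\int dS_T(u_z-u_{x_0})\,d\nu^T_x(z).$$
By \eqref{e.overlap}, $u_z-u_{x_0}$ is a constant plus $o(1)$. Hence the right hand side tends to $0$ in each $C^l(g(T))$, uniformly in $x_0$. Applying $d$ proves (ii).

\subsection*{Proof of (iii)}
It suffices to treat $\theta^0$. By \eqref{e.overlap}, $\theta^0-du_z=o(1)$ uniformly on $B_\rho(z)$. The family $\mu^0$ is uniformly Lipschitz with respect to $g$, so \eqref{e.chart} bounds $\fint_{B_\rho(z)}|\nabla\theta^0|^2$. All $\rho$-balls in $\widetilde M_i$ have comparable volumes. Averaging over $z$ therefore gives
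$$\fint_{M_i}|\theta^0-E^\flat|\to0,\qquad\fint_{M_i}|\nabla\theta^0|^2\le C .$$
In particular $\theta^0$ is positively oriented. Let $e^0$ be the orthonormal frame obtained from it by polar decomposition. The spin frames lying over $e^0$ form a double cover $\widehat M\to M_i$. We must show that this cover is disconnected.

Put $\xi=1-\zeta+|\theta^0-E^\flat|$, so that $\fint\xi\to0$. There is $c=c(n)>0$ such that on $\{\xi<c\}$ exactly one of the two lifts of $e^0$ is close to the section $s$ of Proposition~\ref{p.frame}. Let $\eta$ be a cutoff function with $\eta=1$ on $[0,c/2]$ and support in $[0,c)$. Define $f$ on $\widehat M$ to be $\eta(\xi)$ on the lift close to $s$, $-\eta(\xi)$ on the other lift, and $0$ elsewhere. Then $f$ is Lipschitz, $\int f=0$ and $\fint|f|\to1$. Moreover
$$\fint|\nabla f|\le C\Big(\fint|\nabla\xi|^2\Big)^{1/2}\Big(\frac{\vol\{\xi\ge c/2\}}{\vol M_i}\Big)^{1/2}\to0 .$$
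If $\widehat M$ were connected, its diameter would be at most $4$, and this would contradict the Poincar\'e inequality (A1). Proposition~\ref{p.smooth} is proved.\qed

\section{Proof of Theorems~\ref{t.sec} and~\ref{t.ric}}\label{s.proof}

Suppose that one of the theorems fails. Then there is a sequence of counterexamples with $\lambda_r(\nabla^*\nabla)\to0$. Rescale them to diameter $1$. This replaces $K$ by at most $KD^2$. By Bishop--Gromov, it preserves (c) with a new $v_0$. After enlarging $K$ we are in the situation of \eqref{e.seq}.

In Theorem~\ref{t.sec}, the $M_i$ are aspherical along a subsequence by Corollary~\ref{c.asph}. In case (a) of Theorem~\ref{t.ric} the same holds, by Corollary~\ref{c.asph} for $n=2$ and by Proposition~\ref{p.three} for $n=3$. By (A5), asphericity implies (c) with $v_0=v_0(n)$. So Proposition~\ref{p.smooth} applies in all cases.

Let $e$ be the frame dual to $\theta_i$. It is orthonormal for $g_i'$. By (ii) and the Koszul formula, its connection forms tend to $0$ in every $C^l$. So the curvature of $g_i'$ and its covariant derivative tend to $0$ uniformly, while the diameter stays bounded. By (iii), $e$ lifts to $\chi_i$. This gives $2^{[n/2]}\ge r$ pointwise orthonormal spinors whose covariant derivatives tend to $0$ uniformly. Hence $\lambda_r(\nabla^*\nabla)\to0$ for $(M_i,g_i',\chi_i)$. By (B2), $M_i$ is a nilmanifold and $\chi_i$ is trivial for large $i$. This is a contradiction.\qed

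\begin{remark}
The proof of Proposition~\ref{p.frame} also applies to $n$ eigensections of $TM$, with $O(n)$ in place of $\Spin(n)$. At the end one uses the spin structure defined by $\theta_i$. Thus a closed $n$-manifold with $\sec\ge-K$, $\diam\le D$ and $n$ sufficiently small eigenvalues of $\nabla^*\nabla$ on one-forms is a nilmanifold. Compare \cite{ACGR}.
\end{remark}

\appendix

\section{Tools from comparison geometry}

In (A1)--(A4), all manifolds are complete and $n$-dimensional with $\Ric\ge-K$.

\medskip\noindent\textbf{(A1)} The segment inequality \cite{CC1} states that, for $f\ge0$ and minimal geodesics $\gamma_{xy}$,
$$\fint_{B_R}\fint_{B_R}\int_{\gamma_{xy}}f\le C(n,KR^2)\,R\fint_{B_{2R}}f .$$
It implies the $L^1$ Poincar\'e inequality on balls.

\medskip\noindent\textbf{(A2)} The isometry group of a limit space is a Lie group \cite{CN}. A noncollapsed limit has dimension $n$, and volumes converge \cite{Co,CC2}. Suppose that all balls of some fixed radius converge uniformly to Euclidean $n$-balls. Then, by Bishop--Gromov and the almost rigidity of maximal volume, all smaller balls are uniformly close to Euclidean ones relative to their radius \cite{Co,CC2}.

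\medskip\noindent\textbf{(A3)} Let $f$ be bounded and Lipschitz. Its heat evolution at time $\sigma\le1$ is within $C\sqrt\sigma$ of $f$, has gradient at most $C$, and has Laplacian at most $C(\sigma)$ in absolute value. These are the standard Bakry--\'Emery and Li--Yau estimates. Bounded harmonic functions have interior gradient bounds. Bounds on the gradient and the Laplacian give local $L^2$ bounds on the Hessian, by Bochner's formula and the cutoff functions of \cite{CC1}. Uniform limits of harmonic functions are harmonic. Conversely, a harmonic function on a limit ball is, on smaller balls and along a subsequence, a uniform limit of harmonic functions \cite{AH}.

\medskip\noindent\textbf{(A4)} We use Yamaguchi's fibration theorem \cite{Ya} in the following pointed form. Let $\sec N_i\ge-K$, and let $(N_i,p_i)$ converge to $X=\R^a\times T^b$, with Borel approximations $h_i$ and Haar limit measure. Let $W\subset X$ be open and bounded. For large $i$ there are open sets $U_i\subset N_i$ and fibre bundles $f_i:U_i\to W$ with $\sup d(f_i,h_i)\to0$. For each compact $Q\subset W$, the set $U_i$ eventually contains $h_i^{-1}(Q)$.

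We recall why compactness of $X$ is not needed. Fix $\rho<\inj X/10$, and take $\varphi$ as in Section~\ref{s.smooth}. Let $f_i(y)$ be the centre of mass of the image under $h_i$ of the measure $\varphi(d(y,\cdot)^2/\rho^2)\,m_i$. This defines a $C^1$ map on a large ball. Let $y_i\to y$, let $e$ be a unit vector, and let $\xi_i$ be the direction of a minimal geodesic from $y_i$ to a point converging to $y+\rho e$. Apply Toponogov's theorem to $e$ and to $-e$. It shows that the angle between $\xi_i$ and a minimal geodesic to $z_i\to z\in B_\rho(y)\setminus\{y\}$ converges to the angle between $e$ and $z-y$. Hence $df_i(\xi_i)\to e$. So a smooth approximation of $f_i$ is a proper submersion over $W$.

\medskip\noindent\textbf{(A5)} For any metric on a closed aspherical $n$-manifold, the universal cover contains a unit ball of volume at least $c(n)>0$. This is due to Guth \cite{Gu}.

\section{Smoothing and almost flat manifolds}

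\noindent\textbf{(B1)} Let $M_i$ be closed with $\Ric\ge-K$. Suppose that all balls of some fixed radius in $\widetilde M_i$ converge uniformly to Euclidean $n$-balls. For each $\alpha>0$ there is $T>0$ such that, for large $i$, the Ricci flow on $M_i$ exists on $[0,T]$. For $0<t\le T$ its lift to $\widetilde M_i$ satisfies
$$|\sec_{g(t)}|\le\alpha/t,\qquad\inj_{g(t)}\ge3\sqrt t,\qquad|\nabla^lR_{g(t)}|\le C_l\,t^{-1-l/2},$$
$$|d_t(x,y)-d_0(x,y)|\le\alpha\sqrt t\quad\text{whenever }\min\{d_t(x,y),d_0(x,y)\}\le3\sqrt t .$$
The curvature and distance estimates come from Perelman's pseudolocality theorem and the isoperimetric inequality of Cavalletti and Mondino; see \cite[Theorems~1.6 and~1.8, Lemma~1.11, Remark~1.13]{HKRX}. The distance estimate is stated there up to distance $\sqrt t$, and extends to any fixed multiple by subdividing geodesics. Large $t^{-1}g(t)$-balls are therefore close to Euclidean balls and have small curvature, which gives the injectivity radius bound. The derivative estimates are Shi's.

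\medskip\noindent\textbf{(B2)} Given $n,K,D$, there is $\ep>0$ such that a closed spin $n$-manifold with $|\sec|<K$, $|\nabla R|<K$, $\diam<D$ and $\lambda_r(\nabla^*\nabla)<\ep$ is a nilmanifold with trivial spin structure. This is the lemma in \cite[Section~7]{AS}, which rests on Ghanaat's theorem \cite{Gh}. It assumes a bound on $\nabla R$, so it does not involve the smoothing step mentioned in the introduction.

\end{document}
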